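\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathrm{Spec}}

\title{Shears and the spectra of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kotsovolis that an $\R$-isotropic
binary form of degree at least $3$ and non-zero discriminant has spectrum
$[0,M_P]$ with $M_P>0$. The whole interval is already attained on arbitrarily
small shears of one extremal lattice. The argument extends to all
$\R$-isotropic binary forms whose star body has finite area.
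\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\in\R[x,y]$ be a binary form, that is, a homogeneous polynomial, of
degree $n\geq1$.
\begin{itemize}
\item How large can the infimum of $|P|$ over the non-zero points of a
unimodular lattice be?
\item Which smaller numbers occur as such an infimum?
\end{itemize}
Both questions belong to Mahler's theory of star bodies \cite{Mahler}, and
they concern the set
$$\Spec(P)=\Big\{\inf_{v\in\Lambda\setminus\{0\}}|P(v)|\ :\
\Lambda\subset\R^2\text{ a lattice of covolume }1\Big\}.$$
Up to a constant factor, this is the bass note spectrum of the operator
$P(\partial_x,\partial_y)$ on flat tori of area $1$; see \cite{Sarnak}.

The form $P$ is \emph{$\R$-isotropic} if it vanishes somewhere on
$\R^2\setminus\{0\}$. When it is not, the infimum is a continuous function of
the lattice, and so the spectrum is an interval. Isotropic forms can behave
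very differently. For $P=xy$, Markoff \cite{Markoff} showed that the spectrum
is discrete above $1/3$, while Hall \cite{Hall} showed that it contains an
interval starting at $0$. For cubic forms, the first question was answered in
\cite{Mordell}.

\begin{thm}[Mordell]
For a binary cubic form $P$ of discriminant $D\neq0$, the largest element of
$\Spec(P)$ is $(D/49)^{1/4}$ if $D>0$, and $(|D|/23)^{1/4}$ if $D<0$.
\end{thm}

Mordell expected this element to be isolated, and Davenport \cite{Davenport}
proved that it is not. The second question was settled in every degree
$n\geq3$ by Kotsovolis \cite[Theorem 1.6]{Kotsovolis}.

\begin{thm}[Kotsovolis]\label{main}
If a binary form $P$ of degree $n\geq3$ is $\R$-isotropic and its
discriminant does not vanish, then there is $M_P>0$ such that
$\Spec(P)=[0,M_P]$.
\end{thm}

The proof in \cite{Kotsovolis}, which is the only one we know of, has three
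stages. A structural theorem on continued fractions produces almost extremal
lattices with good Diophantine properties. Diagonal perturbations of these
give almost every point of $[0,M_P]$. Further perturbations, along curves in
$\SL_2(\R)$ that fix one root of $P$, give the remaining points.

Our purpose is to prove Theorem \ref{main} from one elementary estimate. Write
$$m(P)=\inf_{v\in\Z^2\setminus\{0\}}|P(v)|,\qquad (P\circ g)(v)=P(gv),$$
so that $\Spec(P)=\{m(P\circ g):g\in\SL_2(\R)\}$. The hypotheses of Theorem
\ref{main} and the spectrum are unchanged when $P$ is replaced by $P\circ g$.
The only perturbations we use are the shears
$$P_t(x,y)=P(x+ty,y),\qquad t\in\R.$$

\begin{thm}\label{shear}
Let $P$ be as in Theorem \ref{main}, with $m(P)>0$, and let $\delta>0$. Then
every number in $[0,m(P)]$ equals $m(P_t)$ for some $t\in[0,\delta]$.
\end{thm}

The function $t\mapsto m(P_t)$ vanishes on a dense set, so it is far from
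continuous. To reach a value $c$, we move from $t=0$ towards one of its zeros
and stop at the last $t$ for which $m(P_t)\geq c$. Equality must hold there,
because strict inequality always leaves room to move a little further. This is
the content of Proposition \ref{key}, which needs no Diophantine information
about the roots of $P$.

It is suggested in \cite{Kotsovolis} that the reason behind Theorem
\ref{main} is the finite area of the star body $\{|P|\leq1\}$. Our argument
confirms this for all binary forms, including those of discriminant zero.

\begin{thm}\label{area}
Theorems \ref{main} and \ref{shear} hold for every $\R$-isotropic binary form
$P$ such that $\{v\in\R^2:|P(v)|\leq1\}$ has finite area.
\end{thm}

Several of the ideas have precedents. The existence of extremal lattices is
due to Mahler, whose compactness theorem is the one result that our proofs
quote. That fractions of large denominator spoil only a small set of
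parameters is the convergence half of Khinchin's theorem \cite{Khinchin}. This
principle is also central to \cite{Kotsovolis}, and Proposition \ref{key}
takes the place of the structural theorem there. The stopping argument is a
simple case of Young's criterion \cite{Young} for a discontinuous function to
take all intermediate values. For related results on Dirichlet and Lagrange
spectra in higher dimensions, see Agin and Weiss \cite{AginWeiss} and
Kleinbock \cite{Kleinbock}. The latter also moves an extremal point along an
orbit, in a setting where the relevant function is continuous on that orbit.

The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:extremal} recalls why the spectrum has a largest
element $M_P$.
\item Section \ref{sec:prelim} describes $m(P_t)$ in terms of rational numbers
and shows that $M_P>0$.
\item Section \ref{sec:measure} contains the main estimate.
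\item Section \ref{sec:intervals} deduces Theorems \ref{shear} and \ref{main}.
\item Section \ref{sec:repeated}, which is not needed for those theorems,
proves Theorem \ref{area}.
\end{itemize}

\section{Star bodies and extremal lattices}\label{sec:extremal}

Mahler's compactness theorem (\cite{Mahler}; see also
\cite[Chapter V]{Cassels}) says the following. If $g_i\in\SL_2(\R)$ and some
fixed disc about the origin contains no non-zero point of any of the lattices
$g_i\Z^2$, then there are $\gamma_i\in\SL_2(\Z)$ such that a subsequence of
$g_i\gamma_i$ converges in $\SL_2(\R)$.

\begin{prop}[Mahler]\label{extremal}
For every binary form $P$, the function $g\mapsto m(P\circ g)$ on $\SL_2(\R)$
is upper semi-continuous and attains its supremum $M_P$.
\end{prop}

\begin{proof}
An infimum of continuous functions is upper semi-continuous. For the second
claim we may assume $0<M_P\leq\infty$. Fix $c\in(0,M_P)$ and choose $g_i$ with
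$c\leq m(P\circ g_i)\to M_P$. As $|P|<c$ on a disc about the origin, the
compactness theorem applies and gives a limit point $g$ of $g_i\gamma_i$.
Since $m(P\circ g_i\gamma_i)=m(P\circ g_i)$, semi-continuity yields
$m(P\circ g)\geq M_P$.
\end{proof}

\section{Preliminaries on rational approximation}\label{sec:prelim}

Let $P$ be as in Theorem \ref{main}, and suppose that $P(1,0)\neq0$. Then
$$f(z)=P(z,1)$$
has degree $n$, its roots are simple, and at least one of them is real. From
now on $r=p/q$ denotes a rational number in lowest terms with $q\geq1$, and
$\lambda$ denotes Lebesgue measure.

By homogeneity, $m(P_t)$ is the infimum of $|P_t|$ over the primitive vectors
of $\Z^2$, taken up to sign. Moreover $P_t(1,0)=P(1,0)$ and
$P_t(p,q)=q^nf(r+t)$. Hence, for $0<c\leq|P(1,0)|$,
\begin{equation}\label{union}
\{t:m(P_t)<c\}=\bigcup_{r\in\Q}B_r,
\quad\text{where}\quad B_r=\{t:|f(r+t)|<cq^{-n}\}.
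\end{equation}

\begin{lemma}\label{sublevel}
There is a constant $A=A(P)$ such that, for every $\epsilon>0$, the set
$\{z\in\R:|f(z)|\leq\epsilon\}$ is covered by at most $n$ intervals of total
length at most $A\epsilon$. In particular, $\lambda(B_r)\leq Acq^{-n}$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of real roots of $f$. The quotient
$|f(z)|/\operatorname{dist}(z,Z)$ extends to a positive continuous function on
$\R$, with value $|f'(\rho)|$ at $\rho\in Z$, and it tends to infinity with
$|z|$. It is therefore at least some $\kappa>0$. Thus $|f(z)|\leq\epsilon$
implies $\operatorname{dist}(z,Z)\leq\epsilon/\kappa$, and $A=2n/\kappa$ will
do.
\end{proof}

\begin{corollary}\label{positive}
For every $P$ as in Theorem \ref{main}, we have $M_P>0$.
\end{corollary}

\begin{proof}
After a rotation we may assume $P(1,0)\neq0$. Since $B_{r+k}=B_r-k$ for
$k\in\Z$,
$$\lambda\Big([0,1]\cap\bigcup_{r\in\Q}B_r\Big)
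\leq\sum_{0\leq r<1}\lambda(B_r)\leq Ac\sum_{q\geq1}q^{1-n}.$$
The series converges because $n\geq3$. For small $c$ the right side is less
than $1$, and then \eqref{union} gives a $t$ with $m(P_t)\geq c$.
\end{proof}

\section{The logarithmic measure of the sets $B_r$}\label{sec:measure}

We measure subsets of $(0,\infty)$ by $\mu(E)=\int_E dt/t$. The point of this
choice is that, when $c<m(P)$, the distance from $B_r$ to $0$ is at least a
fixed multiple of $\lambda(B_r)$. A single $B_r$ therefore has bounded
$\mu$-measure, however close $r$ is to a root of $f$.

\begin{prop}\label{key}
Let $P$ be as in Theorem \ref{main}, and suppose that $0<c<m(P)$. Then there
are arbitrarily small $t>0$ with $m(P_t)\geq c$.
\end{prop}

\begin{proof}
Put $m=m(P)$. Since $|P(1,0)|\geq m>c$, Section \ref{sec:prelim} applies. For
$Q>1$ let
$$I=[Q^{-3},Q^{-2}],\qquad\text{so that}\qquad\mu(I)=\log Q.$$
We show that $\sum_r\mu(B_r\cap I)\ll1$, where all implied constants depend
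only on $P$ and $c$. Then, for every large $Q$, the sets $B_r$ fail to cover
$I$, and the proposition follows from \eqref{union}.

Suppose that $t\in B_r\cap I$. By the definitions of $m$ and $B_r$,
$$|f(r)|\geq mq^{-n}\qquad\text{and}\qquad
|f(r+t)|<cq^{-n}\leq\frac{c}{m}|f(r)|.$$
As $|f(r+t)|<c$ and $0<t<1$, both $r$ and $r+t$ lie in a bounded interval that
depends only on $P$ and $c$. On that interval $f$ is Lipschitz, so
$$\Big(1-\frac cm\Big)|f(r)|\leq|f(r)|-|f(r+t)|\ll t.$$
Because $c<m$, we conclude that
\begin{equation}\label{chain}
q^{-n}\ll|f(r)|\ll t\qquad\text{for all }t\in B_r\cap I.
\end{equation}
This controls both the size and the number of the non-empty sets $B_r\cap I$.

\smallskip
\noindent\emph{Size.} On $B_r\cap I$ we have $1/t\ll q^n$ by \eqref{chain},
and also $1/t\leq Q^3$. Since $\lambda(B_r)\ll q^{-n}$ and $n\geq3$,
\begin{equation}\label{size}
\mu(B_r\cap I)\ll\min\big(1,(Q/q)^3\big).
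\end{equation}

\noindent\emph{Number.} If $B_r$ meets $I$, then $|f(r)|\ll Q^{-2}$ by
\eqref{chain}. By Lemma \ref{sublevel}, all such $r$ lie in at most $n$
intervals of length $\ll Q^{-2}$. Distinct fractions with denominators at most
$2^jQ$ are at least $4^{-j}Q^{-2}$ apart. So for every $j\geq0$,
\begin{equation}\label{number}
\#\{r:\ q\leq2^jQ,\ B_r\cap I\neq\emptyset\}\ll4^j.
\end{equation}

Now group the fractions according to the least integer $j\geq0$ with
$q\leq2^jQ$. By \eqref{size}, each member of the $j$-th group contributes
$\ll8^{-j}$. With \eqref{number} this gives
\[
\sum_{r\in\Q}\mu(B_r\cap I)\ll\sum_{j\geq0}4^j\,8^{-j}=2.\qedhere
\]
\end{proof}

\section{Shears and intervals in the spectrum}\label{sec:intervals}

\begin{proof}[Proof of Theorem \ref{shear}]
As $m(P)>0$, we have $P(1,0)\neq0$, so $f$ has a real root $\rho$. Choose
$r=p/q$ such that $\tau=\rho-r$ lies in $(0,\delta]$. Then $P_\tau(p,q)=0$,
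and so $m(P_\tau)=0$.

Now let $0<c\leq m(P)$. The set
$$\{t\in[0,\tau]:m(P_t)\geq c\}$$
is closed by upper semi-continuity. It contains $0$ but not $\tau$, so it has
a largest element $s<\tau$. If $m(P_s)>c$, then Proposition \ref{key}, applied
to the form $P_s$, gives $t\in(0,\tau-s)$ with $m(P_{s+t})\geq c$. This
contradicts the choice of $s$. Hence $m(P_s)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $\Spec(P)\subset[0,M_P]$. By Proposition \ref{extremal} and
Corollary \ref{positive}, we may replace $P$ by some $P\circ g$ and assume
that $m(P)=M_P>0$. Theorem \ref{shear} then shows that
$[0,M_P]\subset\Spec(P)$.
\end{proof}

\section{Forms with repeated factors}\label{sec:repeated}

The area of $\{|P|\leq1\}$ is
$\frac12\int_0^{2\pi}|P(\cos\theta,\sin\theta)|^{-2/n}\,d\theta$. For $P\neq0$
it is finite exactly when every real linear factor of $P$ has multiplicity
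less than $n/2$. One cannot allow multiplicity $n/2$ in general, since the
spectrum of $(xy)^k$ inherits the gaps of $\Spec(xy)$.

\begin{proof}[Proof of Theorem \ref{area}]
Sections \ref{sec:extremal} and \ref{sec:intervals} and the identity
\eqref{union} apply as they stand, so it suffices to extend Corollary
\ref{positive} and Proposition \ref{key}. As before, we may assume that
$0<c\leq|P(1,0)|$. For a real root $\rho$ of $f$, let $d=d(\rho)$ be its
multiplicity, and put $\sigma=\min_\rho n/d(\rho)>2$.

Let $K_\rho$ be the compact set of those $z$ with $|f(z)|\leq|P(1,0)|$ for
which $\rho$ is a nearest real root. It lies in the interior of a compact
interval $J_\rho$ that contains no other real root. On $J_\rho$, the function
$h=|f|^{1/d}$ is the product of $|z-\rho|$ and a smooth positive function.
Hence $h$ is Lipschitz there, and $h(z)\asymp|z-\rho|$. Each $B_r$ is the
union over $\rho$ of the sets
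$$B_{r,\rho}=\{t\in B_r:r+t\in K_\rho\},\qquad\text{and}\qquad
\lambda(B_{r,\rho})\ll_P c^{1/d}q^{-n/d}.$$
Thus $\sum_{0\leq r<1}\lambda(B_r)\ll_P\sum_\rho c^{1/d}\sum_q q^{1-\sigma}$,
which is less than $1$ for small $c$. Corollary \ref{positive} follows as
before.

For Proposition \ref{key}, let $c<m=m(P)$ and $I=[Q^{-\sigma},Q^{-2}]$, with
$Q$ so large that $K_\rho-t\subset J_\rho$ for all $t\in I$ and all $\rho$.
If $t\in B_{r,\rho}\cap I$, then $r$ and $r+t$ lie in $J_\rho$, and
$$h(r)\geq m^{1/d}q^{-n/d},\qquad h(r+t)\leq(c/m)^{1/d}\,h(r).$$
Since $h$ is Lipschitz, \eqref{chain} is replaced by
$$q^{-n/d}\ll|r-\rho|\ll t.$$
It follows that $\mu(B_{r,\rho}\cap I)\ll\min(1,(Q/q)^\sigma)$. It also
follows that $|r-\rho|\ll Q^{-2}$ whenever $B_{r,\rho}$ meets $I$, so
\eqref{number} still holds. Therefore
$$\sum_{r\in\Q}\mu(B_r\cap I)\ll\sum_{j\geq0}2^{(2-\sigma)j}\ll1,$$
while $\mu(I)=(\sigma-2)\log Q$. For large $Q$, the sets $B_r$ do not cover
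$I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Mahler}
K.~Mahler, On lattice points in $n$-dimensional star bodies I. Existence
theorems, \emph{Proc. Roy. Soc. London Ser. A} 187 (1946), 151--187.

\bibitem{Sarnak}
P.~Sarnak, \emph{Prescribing the spectra of locally uniform geometries}, Chern
Lectures, Berkeley, 2022--2023,
\url{https://publications.ias.edu/sarnak/paper/2728}.

\bibitem{Markoff}
A.~Markoff, Sur les formes quadratiques binaires ind\'efinies,
\emph{Math. Ann.} 15 (1879), 381--406.

\bibitem{Hall}
M.~Hall, On the sum and product of continued fractions, \emph{Ann. of Math.}
48 (1947), 966--993.

\bibitem{Mordell}
L.~J.~Mordell, On numbers represented by binary cubic forms,
\emph{Proc. London Math. Soc.} (2) 48 (1945), 198--228.

\bibitem{Davenport}
H.~Davenport, On a conjecture of Mordell concerning binary cubic forms,
\emph{Proc. Cambridge Philos. Soc.} 37 (1941), 325--330.

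\bibitem{Kotsovolis}
G.~Kotsovolis, Bass note spectra of binary forms, arXiv:2405.10252 (2024).

\bibitem{Khinchin}
A.~Ya.~Khinchin, \emph{Continued fractions}, Dover, Mineola, NY, 1997.

\bibitem{Young}
W.~H.~Young, A theorem in the theory of functions of a real variable,
\emph{Rend. Circ. Mat. Palermo} 24 (1907), 187--192.

\bibitem{AginWeiss}
A.~Agin and B.~Weiss, The Dirichlet spectrum, arXiv:2412.05858 (2024).

\bibitem{Kleinbock}
D.~Kleinbock, Density of the multidimensional Lagrange spectrum,
arXiv:2608.30735 (2026).

\bibitem{Cassels}
J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers},
Springer, Berlin, 1997.

\end{thebibliography}

\end{document}
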